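\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\DET}{\mathsf{DET}}
\newcommand{\NL}{\mathsf{NL}}
\newcommand{\Ptime}{\mathsf{P}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\CEP}{\mathsf{CEP}}
\newcommand{\PIP}{\mathsf{PIP}}
\newcommand{\mR}{R_{\bullet}}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Circuit Evaluation for Finite Algebras:\\ Dichotomies without Associativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

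\begin{document}

\maketitle

\begin{abstract}
Circuit evaluation is classified for the power algebra of an arbitrary finite algebra $A$, that is, for circuits that compute non-empty subsets of $A$ using union and the operations of $A$. The problem is in $\DET \subseteq \NC^2$ if $A$ is solvable, and it is $\Ptime$-complete otherwise. For a finite semiring with any number of non-associative multiplications of any arity, it is shown that circuit evaluation is $\Ptime$-complete or reduces, with the help of determinants, to circuits without addition gates. The same methods give dichotomies between $\DET$ and $\Ptime$-completeness for four further classes of finite algebras: conservative algebras, algebras that omit the semilattice type, commutative monoids with distributive operations, and semilattices with a neutral element and monotone operations.
\end{abstract}

\section{Introduction}

A circuit over a finite algebra $A$ is a sequence of instructions, each of which loads an element of $A$ or applies an operation of $A$ to earlier results. Its value can be computed in polynomial time, and the basic question is for which algebras this computation can be parallelized. For the Boolean operations the problem is $\Ptime$-complete \cite{Lad75}, even without negation \cite{Gol77}. Beaudry, McKenzie, P\'eladeau and Th\'erien \cite{BMPT97} proved that for a finite monoid it lies in $\DET \subseteq \NC^2$ if all subgroups are solvable, and is $\Ptime$-complete otherwise.

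Ganardi, Hucke, K\"onig and Lohrey \cite{GHKL16} extended this dichotomy to finite semirings. They showed that addition either causes $\Ptime$-completeness or can be separated from multiplication. As applications they classified the power semirings of finite semigroups and an intersection problem for context-free grammars. They name a dichotomy for all finite algebraic structures as the final aim of this line of work. Their proof, however, uses associativity throughout: long products are cut at idempotents, and progress is measured by a rank function whose properties come from idempotent powers.

We develop a method that needs no identities for the multiplications. All our hardness results come from one obstacle, a \emph{lattice pair}: two elements on which both conjunction and disjunction can be expressed by terms with constants. We prove the following.
\begin{enumerate}[(1)]
\item For \emph{every} finite algebra $A$, circuit evaluation over the power algebra $\Pow(A)$ is in $\DET$ if $A$ is solvable in the sense of universal algebra, and is $\Ptime$-complete otherwise (Theorem~\ref{thm-power}). Circuits over $\Pow(A)$ are circuits over $A$ with additional gates for nondeterministic choice. In the solvable case we determine the complexity exactly, up to constant depth reductions.
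\item Let $R$ consist of a finite commutative semigroup $(R,+)$ and arbitrary operations that distribute over $+$. If $R$ has no lattice pair, then addition gates can be eliminated using determinants. If moreover $+$ has a neutral element, then circuit evaluation is in $\DET$ (Theorem~\ref{thm-semiring}). When $+$ is idempotent, monotonicity can replace distributivity.
\item Let $A$ be a finite algebra that is conservative (every operation returns one of its arguments) or omits the semilattice type of tame congruence theory. Then circuit evaluation over $A$ is $\Ptime$-complete if $A$ has a lattice pair, and in $\DET$ otherwise (Theorem~\ref{thm-plain}).
\end{enumerate}
Statement (1) gives a dichotomy for all finite algebraic structures in the presence of choice gates. Statement (2), together with \cite{BMPT97}, contains the dichotomy for semirings. We do not settle the question of \cite{GHKL16} for arbitrary algebras without choice gates. Example~\ref{ex-dual} shows that lattice pairs are not the only source of hardness there.

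The main tool is an algorithm for ordered algebras. It starts from locally consistent lower bounds for all gates and improves them along single paths, which is a reachability problem. We show that a constant number of such rounds yields the exact values, unless conjunction can be expressed on two elements $a<b$. A second tool lifts an evaluation from a quotient algebra by linear algebra. In Section~\ref{sec-trees} we apply the first tool to the intersection of a tree grammar with a fixed regular tree language.

\paragraph*{Further related work}
Moore et al.\ \cite{MTLBD00} studied non-associative gates and obtained a dichotomy for quasigroups. Kawa{\l}ek and Krzaczkowski \cite{KK26} use tame congruence theory to describe non-uniform classes defined by circuits over finite algebras, including $\NC^2$ upper bounds for the affine type. Our second tool, and hence the part of (3) on algebras without the semilattice type, is of the same nature. The main new contribution is the treatment of algebras that do have the semilattice type, as power algebras, semirings and conservative algebras typically do. Tame congruence theory has also been applied to circuit satisfiability \cite{IK18}.

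The idea of replacing each addition gate by one of its inputs and evaluating the remaining multiplicative circuit is from \cite{GHKL16}. Our rounds are modelled on Newton's method for semirings and its analysis by the dimension (Strahler number) of derivation trees, due to Esparza, Kiefer and Luttenberger \cite{EKL10}. Arguments with unary polynomials of minimal image are standard in the theory of Hobby and McKenzie \cite{HM88}.

\section{Computational complexity}

We follow the conventions of \cite{GHKL16}. The class $\AC^0(f_1,\dots,f_k)$ consists of the functions computed by $\mathsf{DLOGTIME}$-uniform Boolean circuits of polynomial size and constant depth with oracle gates for $f_1,\dots,f_k$. It is closed under composition. In a list of oracles, $\NL$ stands for directed reachability. The class $\AC^0(\NL)$ contains all logspace-computable functions, and its decision problems are those in $\NL$.

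We put $\DET=\AC^0(\mathsf{det})$, where $\mathsf{det}$ is the integer determinant. Then $\NL\subseteq\DET\subseteq\NC^2$, and $\AC^0(\NL,f_1,\dots,f_k)\subseteq\DET$ if all $f_i$ are in $\DET$. Hardness for $\Ptime$ is meant under logspace many-one reductions.

\section{Finite algebras}

An \emph{algebra} is a non-empty finite set $A$ with finitely many operations, each of arity at least one. It is \emph{conservative} if $f(a_1,\dots,a_k)\in\{a_1,\dots,a_k\}$ for all operations $f$ and all arguments. A \emph{polynomial} is a function $A^k\to A$ defined by a term in the operations, in which elements of $A$ may occur as constants. An \emph{ordered algebra} carries a partial order for which all operations, and hence all polynomials, are monotone.

\subsection{Meet pairs and lattice pairs}

\begin{definition}
A pair $(a,b)$ of distinct elements is a \emph{meet pair} if some binary polynomial $p$ satisfies
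\[
p(a,a)=p(a,b)=p(b,a)=a,\qquad p(b,b)=b .
\]
It is a \emph{lattice pair} if both $(a,b)$ and $(b,a)$ are meet pairs. In an ordered algebra, a meet pair $(a,b)$ is \emph{increasing} if $a<b$.
\end{definition}

Meet pairs are called 2-snags in \cite{HM88}. They can be found in polynomial time from the operation tables: one tests whether $(a,a,a,b)$ lies in the subalgebra of $A^4$ generated by $(a,a,b,b)$, $(a,b,a,b)$ and the constant tuples. The next lemma is a version of \cite[Lemma~4.17]{HM88}.

\begin{lemma}\label{lem-lift}
Let $C_0,C_1\subseteq A$ be disjoint and non-empty. Suppose that polynomials $\wedge$ and $\vee$ map each $C_i\times C_j$ into $C_{\min(i,j)}$ and $C_{\max(i,j)}$, respectively. Then $A$ has a lattice pair. In particular, $A$ has a lattice pair if a homomorphic image of a subalgebra of $A$ has one.
\end{lemma}

\begin{proof}
Let $M$ be the set of unary polynomials that map each $C_i$ into itself. Choose $e\in M$ such that $U=e(C_0\cup C_1)$ has minimal size. For $m\in M$, the set $em(U)$ is contained in $U$ and is the image of $C_0\cup C_1$ under $eme\in M$. Hence $em$ permutes $U$.

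Put $U_i=U\cap C_i\ne\emptyset$ and $x*y=e(x\wedge y)$. For $y\in U_1$, the map $x\mapsto x*y$ permutes $U$. Fix $u\in U_1$ and let
\[
q(y)=(\cdots((u*y)*y)\cdots)*y
\]
with $|U|!$ occurrences of $y$. Then $q(y)=u$ for all $y\in U_1$. But $q=em$ for some $m\in M$, so $q$ is injective on $U$. Thus $|U_1|=1$. The same argument with $\vee$ gives $|U_0|=1$. The polynomials $e(x\wedge y)$ and $e(x\vee y)$ show that the two elements of $U$ form a lattice pair.

For the last statement, take as $C_0$ and $C_1$ the preimages of the two elements of the pair.
\end{proof}

\subsection{Generalized semirings and power algebras}

The \emph{natural preorder} of a commutative semigroup $(R,+)$ is defined by $a\preceq b$ if $b=a$ or $b=a+c$ for some $c\in R$.

\begin{definition}
A \emph{generalized semiring} is an algebra $R=(R,+,f_1,\dots,f_k)$ such that $(R,+)$ is a commutative semigroup and at least one of the following holds.
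\begin{enumerate}
\item[(D)] Every $f_i$ distributes over $+$ in each of its arguments.
\item[(M)] Every $f_i$ is monotone for $\preceq$, and $a+a\preceq a$ for all $a\in R$.
\end{enumerate}
Its \emph{multiplicative part} is $\mR=(R,f_1,\dots,f_k)$.
\end{definition}

Semirings satisfy (D). Semilattices with monotone operations and abelian groups with arbitrary operations satisfy (M). In both cases of the definition, all operations, including $+$, are monotone for $\preceq$.

The \emph{power algebra} $\Pow(A)$ of an algebra $A$ consists of the non-empty subsets of $A$. Its operations are union and, for every operation $f$ of $A$,
\[
f(S_1,\dots,S_k)=\{f(a_1,\dots,a_k)\mid a_1\in S_1,\dots,a_k\in S_k\}.
\]
It is a generalized semiring whose natural preorder is inclusion. A surjective homomorphism $A\to B$ induces a surjective homomorphism $\Pow(A)\to\Pow(B)$.

\subsection{Minimal congruences}\label{sec-types}

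A congruence is \emph{minimal} if it is minimal among the congruences different from equality. We use the following basic result of tame congruence theory.

\begin{theorem}[{\cite[Theorems~2.8 and~2.11, Chapters~4 and~5]{HM88}}]\label{thm-hm}
Let $\beta$ be a minimal congruence of $A$. There is a set $N$ with $|N|\ge2$, contained in one $\beta$-class, with the following properties.
\begin{enumerate}[(1)]
\item For distinct elements $a,b$ of a $\beta$-class $B$ there is a unary polynomial $\varphi$ with $\varphi(B)\subseteq N$ and $\varphi(a)\ne\varphi(b)$.
\item Restrict to $N$ all polynomials under which $N$ is closed. The resulting functions are described by one of five cases.
\begin{itemize}
\item Type 1: each of them depends on at most one argument.
\item Type 2: $N$ is a vector space over a finite field, and they are exactly the functions $\lambda_1x_1+\dots+\lambda_kx_k+c$.
\item Type 3: $N=\{0,1\}$, and they are all Boolean functions.
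\item Type 4: $N=\{0,1\}$, and they are exactly the monotone functions.
\item Type 5: $N=\{0,1\}$, and they are exactly the constants and the conjunctions of variables.
\end{itemize}
\end{enumerate}
The type, and in type 2 the characteristic of the field, depend only on $\beta$.
\end{theorem}

The \emph{types of $A$} are the types of the minimal congruences of all quotients of $A$. Type 5 is the \emph{semilattice type}. It does not occur in congruence modular varieties \cite[Theorem~8.5]{HM88}, and thus not in groups, quasigroups or lattices with arbitrary additional operations.

The algebra $A$ is \emph{solvable} if all its types are 1 or 2. This agrees with solvability in commutator theory, and it holds if and only if $A$ has no meet pair \cite[Theorem~7.2]{HM88}. For semigroups it is stronger than the condition in \cite{BMPT97,GHKL16} that all subgroups be solvable. We write $\Pi(A)$ for the set of characteristics of the minimal congruences of type 2 in quotients of $A$.

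Fix $\beta$ and $N$ as in Theorem~\ref{thm-hm}. A \emph{test} on a $\beta$-class $B$ is a map $B\to N$ that is the restriction of a unary polynomial. Let $\Phi_B$ be the finite set of tests on $B$. By (1), the tests separate the elements of $B$. The following two lemmas are essentially known from \cite[Chapter~5]{HM88}; we prove them in the form that we need.

\begin{lemma}\label{lem-additive}
Let $\beta$ have type 1 or 2. In type 1, give $N$ an arbitrary abelian group structure. Let $p$ be a polynomial that maps a product $B_1\times\dots\times B_k$ of $\beta$-classes into $N$. Then all tuples $\bar x,\bar o$ in this product satisfy
\begin{equation}\label{eq-additive}
p(\bar x)-p(\bar o)=\sum_{i=1}^k\bigl(p(o_1,\dots,o_{i-1},x_i,o_{i+1},\dots,o_k)-p(\bar o)\bigr).
\end{equation}
In type 1, at most one summand is a non-constant function of its variable $x_i$.
\end{lemma}

\begin{proof}
Call a set $q(N)$, where $q$ is a unary polynomial, a \emph{link}. Being connected by a chain of overlapping links is a congruence that is contained in $\beta$ and differs from equality. By minimality it equals $\beta$.

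Fix all but two arguments of $p$, and write $p(x,y)$ for the resulting function. We claim that
\begin{equation}\label{eq-mixed}
p(x,y)-p(x',y)-p(x,y')+p(x',y')=0
\end{equation}
for all $x,x'$ and $y,y'$ in the respective classes. The left side telescopes along chains from $x$ to $x'$ and from $y$ to $y'$. So we may assume that $x,x'\in q(N)$ and $y,y'\in r(N)$ for unary polynomials $q,r$. The polynomial $p(q(u),r(v))$ maps $N^2$ into $N$. On $N^2$ it is therefore affine or depends on at most one argument, and \eqref{eq-mixed} follows.

By \eqref{eq-mixed}, the effect of changing one argument does not depend on the other arguments. Changing $\bar o$ into $\bar x$ one position at a time gives \eqref{eq-additive}. If two summands are non-constant, they are non-constant on links $q(N)$ and $r(N)$. Then $p(q(u),r(v))$ depends on both arguments on $N^2$, which is impossible in type 1.
\end{proof}

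\begin{lemma}\label{lem-order}
Let $\beta$ have type 5, with $N=\{0,1\}$. There is a partial order $\sqsubseteq$ that makes $A$ an ordered algebra, such that $0\sqsubset1$ and no meet pair $(a,b)$ satisfies $b\sqsubset a$.
\end{lemma}

\begin{proof}
Let $\sqsubseteq$ be the reflexive and transitive closure of the set of pairs $(q(0),q(1))$, where $q$ is a unary polynomial. It is contained in $\beta$. It is preserved by unary polynomials, hence by all operations. Negation on $N$ is not induced by a polynomial, so $x\sqsubseteq y$ implies $\varphi(x)\le\varphi(y)$ for every test $\varphi$ on the class of $x$. Since tests separate elements, $\sqsubseteq$ is antisymmetric.

Suppose that $p$ witnesses a meet pair $(a,b)$ with $b\sqsubset a$. Choose a chain $b=c_0,\dots,c_t=a$ with $(c_i,c_{i+1})=(q_i(0),q_i(1))$, and a test $\varphi$ with $\varphi(b)=0$ and $\varphi(a)=1$. The Boolean matrix $m_{i,j}=\varphi(p(c_i,c_j))$ is monotone in both indices, with $m_{0,0}=0$ and $m_{t,0}=m_{0,t}=1$. Take an entry $m_{i,j}=0$ with $i+j$ maximal. Then $i,j<t$ and $m_{i+1,j}=m_{i,j+1}=m_{i+1,j+1}=1$. So $\varphi(p(q_i(x),q_j(y)))$ induces the disjunction on $N$, contrary to type 5.
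\end{proof}

\section{Circuit evaluation and main results}

A \emph{circuit} over $A$ has a finite set $V$ of gates. An \emph{input gate} is labelled by an element of $A$. An \emph{inner gate} has a definition $X=f(X_1,\dots,X_k)$, where $f$ is an operation and the $X_i$ are gates. The definitions must be acyclic, so every gate $X$ has a value $[X]\in A$. Definitions by arbitrary terms, including copy gates $X=Y$, can be removed in logspace \cite{GHKL16}.

The problem $\CEP(A)$ asks whether a given gate of a given circuit has a given value. The algebra is fixed, and the problem is in $\Ptime$. Under constant depth reductions it is equivalent to computing the values of all gates, and we use it in both senses. We write $\Z_p$ for the additive group of integers modulo $p$.

\begin{theorem}[\cite{BMPT97}, as formulated in \cite{GHKL16}]\label{thm-semigroup}
If all subgroups of a finite semigroup $S$ are solvable, then $\CEP(S)\in\DET$. In particular, $\CEP(\Z_p)\in\DET$.
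\end{theorem}

\begin{lemma}\label{lem-hard}
If $A$ has a lattice pair, then $\CEP(A)$ is $\Ptime$-complete.
\end{lemma}

\begin{proof}
Replace the gates of a monotone Boolean circuit by fixed terms for the two polynomials, and apply \cite{Gol77}.
\end{proof}

We can now state our three main results.

\begin{theorem}\label{thm-power}
Let $A$ be any finite algebra.
\begin{itemize}
\item If $A$ is not solvable, then $\Pow(A)$ has a lattice pair and $\CEP(\Pow(A))$ is $\Ptime$-complete.
\item If $A$ is solvable, then $\CEP(\Pow(A))\in\DET$. More precisely, if $|A|\ge2$ and $\Pi(A)=\{p_1,\dots,p_k\}$, then
\[
\AC^0(\CEP(\Pow(A)))=\AC^0(\NL,\CEP(\Z_{p_1}),\dots,\CEP(\Z_{p_k})).
\]
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm-semiring}
Let $R$ be a generalized semiring without a lattice pair. Then $\CEP(R)$ belongs to $\AC^0(\mathsf{det},\CEP(\mR))$. If $+$ has a neutral element, the oracle $\CEP(\mR)$ can be omitted. If $+$ is idempotent, the oracle $\mathsf{det}$ can be replaced by $\NL$.
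\end{theorem}

\begin{theorem}\label{thm-plain}
Let $A$ be a finite algebra that is conservative or does not have type 5. If $A$ has no lattice pair, then $\CEP(A)\in\DET$.
\end{theorem}

The neutral element in Theorem~\ref{thm-semiring} need not be absorbing for the other operations. The results combine into a dichotomy with a single criterion.

\begin{corollary}\label{cor-main}
Let $A$ be a finite algebra of one of the following kinds:
\begin{enumerate}[(a)]
\item a semigroup, a conservative algebra, or an algebra without type 5;
\item a generalized semiring whose multiplicative part is as in (a);
\item a generalized semiring whose addition has a neutral element;
\item a power algebra.
\end{enumerate}
Then $\CEP(A)$ is $\Ptime$-complete if $A$ has a lattice pair, and it is in $\DET$ otherwise.
\end{corollary}

\begin{proof}
Every function on a finite non-abelian simple group is a polynomial \cite{MR65}. By Lemma~\ref{lem-lift}, a semigroup without a lattice pair therefore has only solvable subgroups, and Theorem~\ref{thm-semigroup} applies. All other cases follow from Lemma~\ref{lem-hard} and the three theorems. For (b), note that a lattice pair of the multiplicative part is a lattice pair of $A$.
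\end{proof}

\begin{example}
Let $A$ be a non-trivial finite abelian group with all its endomorphisms as additional operations. Every binary polynomial satisfies $p(b,b)-p(a,b)=p(b,a)-p(a,a)$. Hence there is no meet pair, and $\CEP(\Pow(A))\in\DET$. Along a path of a circuit, the sets can grow by unions and shrink by endomorphisms arbitrarily often. So progress cannot be measured by a rank function as in \cite{GHKL16}.
\end{example}

\begin{example}\label{ex-dual}
The criterion of Corollary~\ref{cor-main} does not extend to all algebras, unless $\Ptime\subseteq\DET$. Let $A=(\{0,1,\bot\},\vee,\sqcap)$, where $\bot$ is absorbing for both operations. On $\{0,1\}$, let $\vee$ be disjunction and let $\sqcap$ be conjunction, except that $0\sqcap0=\bot$. Represent a bit $x$ by two gates $(x,\bar x)$. Negation swaps the gates, and conjunction is computed by $(x\sqcap(y\vee\bar x),\ \bar x\vee\bar y)$. So $\CEP(A)$ is $\Ptime$-complete.

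No lattice pair contains the absorbing element $\bot$. Consider a term that avoids the value $\bot$ on $\{0,1\}^2$. All its subterms define monotone Boolean functions. In a subterm $s\sqcap t$, one of $s,t$ has value $1$ at $(0,0)$ and is thus constantly $1$. The term is therefore equivalent to a constant or a disjunction of variables. Hence $A$ has no lattice pair.

With the constant addition $x+y=\bot$, this algebra becomes a generalized semiring, still without a lattice pair. So the oracle $\CEP(\mR)$ in Theorem~\ref{thm-semiring} is needed in general.
\end{example}

\section{Proofs of the main results}

The proofs rest on two evaluation algorithms, which we state first.

\begin{definition}
A \emph{subsolution} of a circuit over an ordered algebra $A$ is a map $\ell:V\to A$ such that $\ell(X)\le[X]$ for every input gate $X$, and $\ell(X)\le f(\ell(X_1),\dots,\ell(X_k))$ for every inner gate $X=f(X_1,\dots,X_k)$.
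\end{definition}

\begin{proposition}\label{prop-raise}
Let $A$ be an ordered algebra without an increasing meet pair. Given a circuit over $A$ and a subsolution, the values of all gates can be computed in $\AC^0(\NL)$.
\end{proposition}

\begin{proposition}\label{prop-linear}
Let $\beta$ be a minimal congruence of $A$. If $\beta$ has type 1, then $\CEP(A)\in\AC^0(\NL,\CEP(A/\beta))$. If $\beta$ has type 2 and characteristic $p$, then $\CEP(A)\in\AC^0(\NL,\CEP(\Z_p),\CEP(A/\beta))$.
\end{proposition}

\subsection{Step 1: From a subsolution to the exact values}

For Proposition~\ref{prop-raise} we first show that a conjunction with many possible ``false'' values can be turned into one with a single false value. A set $D$ is \emph{downward closed} if $x\le y\in D$ implies $x\in D$.

\begin{lemma}\label{lem-meet}
Let $A$ be an ordered algebra, $b\in A$, and $D$ a non-empty downward closed set of elements strictly below $b$. Suppose that a polynomial $p$ satisfies $p(b,b)=b$ and $p(d,b),p(b,d)\in D$ for all $d\in D$. Then $A$ has an increasing meet pair.
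\end{lemma}

\begin{proof}
Let $M$ be the set of unary polynomials that fix $b$ and map $D$ into $D$. Choose $e\in M$ such that $U=e(D)$ has minimal size. As in Lemma~\ref{lem-lift}, $em$ permutes $U$ for every $m\in M$. In particular, $\lambda(x)=e(p(x,b))$ and $\rho(x)=e(p(b,x))$ belong to $M$ and permute $U$. With $n=|U|!$, put
\[
q(x,y)=e\bigl(p(\lambda^{n-1}(x),\rho^{n-1}(y))\bigr).
\]
Then $q(b,b)=b$, and for $u\in U$ we have $q(u,b)=\lambda^n(u)=u$ and $q(b,u)=\rho^n(u)=u$.

Let $a$ be a minimal element of $U$. By monotonicity and downward closure, $p$ maps $D\times D$ into $D$. Hence $q(a,a)\in U$. Also $q(a,a)\le q(a,b)=a$, and so $q(a,a)=a$. Thus $(a,b)$ is an increasing meet pair.
\end{proof}

The \emph{dimension} of a finite rooted tree is defined recursively. A leaf has dimension $0$. An inner node has the least dimension $r\ge1$ such that all its children have dimension at most $r$ and at most one has dimension exactly $r$. The next lemma is the usual pumping argument for this notion, see \cite{EKL10}.

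\begin{lemma}\label{lem-tree}
Label the inner nodes of a tree with at most $K$ different labels. If the tree has dimension greater than $K$, then there are inner nodes $v,v',v''$ with the same label such that $v'$ and $v''$ lie in the subtrees of two different children of $v$.
\end{lemma}

\begin{proof}
We show by induction on $r$ that a tree of dimension $r$ without such nodes uses at least $r$ labels. This is clear for $r\le1$. For $r\ge2$, take a node $v$ of dimension $r$ that has no child of dimension $r$. It has two children of dimension $r-1$. The label of $v$ is missing from at least one of their subtrees, and that subtree uses at least $r-1$ labels.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-raise}]
Let $\ell$ be the subsolution. We may assume $\ell(X)=[X]$ for input gates, since this change preserves all required inequalities. By induction, $\ell(X)\le[X]$ for all gates.

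\medskip\noindent
\emph{The algorithm.}
We compute sets $W_r(X)\subseteq A$, starting with $W_0(X)=\{\ell(X)\}$. Given $W_r$, form a graph on $V\times A$. For every inner gate $X=f(X_1,\dots,X_k)$ and every position $i$, it has the edges
\[
(X_i,a_i)\longrightarrow(X,f(a_1,\dots,a_k)),\qquad\text{where } a_i\in A\text{ and }a_j\in W_r(X_j)\text{ for }j\ne i .
\]
Put $a$ into $W_{r+1}(X)$ if $(X,a)$ is reachable, possibly by the empty path, from a vertex $(Y,c)$ with $c\in W_r(Y)$. One round is in $\AC^0(\NL)$, and so are $K=|A|\cdot2^{|A|}$ rounds.

By monotonicity, all elements of $W_r(X)$ are at most $[X]$. We will show that $[X]\in W_K(X)$. The algorithm can then return the greatest element of $W_K(X)$.

\medskip\noindent
\emph{Derivations.}
A \emph{derivation} for a gate $X$ is a tree of one of two forms. It can be a single leaf, with value $\ell(X)$. If $X=f(X_1,\dots,X_k)$, it can also be a root whose subtrees are derivations for $X_1,\dots,X_k$; its value is $f$ applied to their values. Induction on derivations gives three facts:
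\begin{enumerate}[(i)]
\item every derivation for $X$ has value at least $\ell(X)$, because $\ell$ is a subsolution;
\item the value of a derivation for $X$ of dimension at most $r$ lies in $W_r(X)$;
\item the complete unfolding of the circuit below $X$ is a derivation with value $[X]$.
\end{enumerate}
Fix $X$, and let $T$ be a derivation for $X$ with value $[X]$ and as few nodes as possible. By (ii), it suffices to show that $T$ has dimension at most $K$.

\medskip\noindent
\emph{Bounding the dimension.}
For an inner node $v$ of $T$, let $b_v$ be the value of its subtree. Let $c_v(x)$ be the value at the root when this subtree is replaced by the constant $x$. So $c_v$ is monotone and $c_v(b_v)=[X]$. Define
\[
D_v=\{x\le b_v\mid c_v(x)\ne[X]\}.
\]
This set is downward closed and does not contain $b_v$. It is also non-empty. Indeed, let the subtree at $v$ be a derivation for the gate $Y$. Then $\ell(Y)\le b_v$ by (i). Replacing the subtree by a leaf gives a smaller derivation, so $c_v(\ell(Y))\ne[X]$.

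Label $v$ with $(b_v,D_v)$. There are at most $K$ labels. If the dimension of $T$ exceeds $K$, then Lemma~\ref{lem-tree} gives nodes $v,v',v''$ with a common label $(b,D)$. Let $p(x,y)$ be the value at $v$ when the subtrees at $v'$ and $v''$ are replaced by $x$ and $y$. This is a polynomial with $p(b,b)=b$. For $d\in D$ we have $p(d,b)\le b$ and
\[
c_v(p(d,b))=c_{v'}(d)\ne[X].
\]
Hence $p(d,b)\in D$, and in the same way $p(b,d)\in D$. Lemma~\ref{lem-meet} now yields an increasing meet pair, a contradiction.
\end{proof}

\subsection{Step 2: Lifting through a congruence of type 1 or 2}

\begin{proof}[Proof of Proposition~\ref{prop-linear}]
Using the oracle for $A/\beta$, compute the $\beta$-class $B_X$ of $[X]$ for every gate $X$. We build a circuit over the group $(N,+)$ from Lemma~\ref{lem-additive}. For every gate $X$ and test $\varphi\in\Phi_{B_X}$, it has a gate $X_\varphi$ with value $\varphi([X])$.

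If $X$ is an input gate, then $X_\varphi$ is a constant. Let $X=f(X_1,\dots,X_k)$. The polynomial $q=\varphi\circ f$ maps $B_{X_1}\times\dots\times B_{X_k}$ into $N$. Choose $\bar o$ in this product. Fixing all arguments of $q$ but the $i$-th as in $\bar o$ gives a test $\varphi_i$ on $B_{X_i}$. By \eqref{eq-additive} we can define
\[
X_\varphi=(X_1)_{\varphi_1}+\dots+(X_k)_{\varphi_k}-(k-1)\,q(\bar o).
\]
These definitions are read from a fixed finite table.

In type 2, the group $N$ is a direct power of $\Z_p$, and the oracle for $\CEP(\Z_p)$ evaluates the new circuit. In type 1, at most one $\varphi_i$ is non-constant. Every new gate is then a constant, or the sum of a constant and one other gate. It can be evaluated in logspace by following a single path. In both cases, the values $\varphi([X])$ for $\varphi\in\Phi_{B_X}$ determine $[X]$.
\end{proof}

\subsection{Conservative algebras and algebras without type 5}

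\begin{proof}[Proof of Theorem~\ref{thm-plain}]
We use induction on $|A|$; the case $|A|=1$ is trivial. Let $\beta$ be a minimal congruence. Its type is not 3 or 4, since $N$ would be a lattice pair. The quotient $A/\beta$ satisfies the hypotheses of the theorem, by Lemma~\ref{lem-lift}. So for types 1 and 2 the claim follows from Proposition~\ref{prop-linear} and induction.

Let $\beta$ have type 5, so that $A$ is conservative. Take the order $\sqsubseteq$ from Lemma~\ref{lem-order}, and let $M$ be the set of its maximal elements. Then $M$ is a subalgebra, because $A$ is conservative. It has no lattice pair, and $M\ne A$ since $0\sqsubset1$. By induction, $\CEP(M)\in\DET$.

Given a circuit over $A$, replace each input value by a maximal element above it, and evaluate the resulting circuit over $M$. The values obtained form a subsolution of the original circuit for the \emph{reversed} order $\sqsupseteq$. By Lemma~\ref{lem-order}, there is no increasing meet pair for this order. Proposition~\ref{prop-raise} yields the values of the original circuit.
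\end{proof}

\subsection{Generalized semirings}

Let $R$ be a generalized semiring. Write $a\approx b$ if $a\preceq b$ and $b\preceq a$. Since all operations are monotone for $\preceq$, this is a congruence. The quotient $Q=R/{\approx}$ is an ordered algebra, and its order is its own natural preorder. We will evaluate circuits first over $Q$ and then over $R$.

\begin{lemma}\label{lem-quotient}
If $R$ has no lattice pair, then $Q$ has no increasing meet pair.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-lift}, no homomorphic image of $Q$ has a lattice pair. Suppose that $p$ witnesses a meet pair $(a,b)$ of $Q$ with $b=a+c$.

In case (M), the addition of $Q$ is idempotent. It then acts as disjunction on $\{a,b\}$, so $(a,b)$ is a lattice pair, a contradiction.

In case (D), choose $n\ge1$ such that $nx+nx=nx$ for all $x\in Q$. The map $x\mapsto nx$ preserves addition. It also preserves every other operation $f$, since
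\[
f(nx_1,\dots,nx_k)=n^kf(x_1,\dots,x_k)=nf(x_1,\dots,x_k).
\]
Its image is a homomorphic image of $Q$ with idempotent addition. If $na\ne nb$, then $(na,nb)$ is a lattice pair of this image. Hence $na=nb$, and $c\preceq b\preceq nb=na$.

Call $z\in Q$ \emph{absorbed} if $a+z=a$. Sums of absorbed elements are absorbed. If $z'\preceq z$ and $z$ is absorbed, then $a\preceq a+z'\preceq a+z=a$, so $z'$ is absorbed as well.

By distributivity, $p$ is a sum of \emph{monomials}, that is, of terms without $+$. Substitute $a+c$ for every occurrence of a variable and expand. This writes $p(b,b)$ as the sum of $p(a,a)=a$ and further summands. Each further summand $z$ is the value of a monomial with $c$ at $j\ge1$ variable occurrences and $a$ at the others.

If $j=1$, then $z$ also occurs, in addition to $p(a,a)$, in the expansion of $p(b,a)$ or of $p(a,b)$. Both equal $a$, so $a\preceq a+z\preceq a$ and $z$ is absorbed. If $j\ge2$, replace $c$ by the upper bound $na$ at all but one of the $j$ occurrences. This shows $z\preceq n^{j-1}z'$ for a summand $z'$ with $j=1$, and again $z$ is absorbed. Therefore $p(b,b)=a$, a contradiction.
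\end{proof}

\begin{lemma}\label{lem-kernel}
Let $\alpha\subseteq\beta\subseteq{\approx}$ be congruences of $R$ such that $\beta/\alpha$ is a minimal congruence of $R/\alpha$. Then its type is not 5.
\end{lemma}

\begin{proof}
Otherwise Lemma~\ref{lem-order} gives an order $\sqsubseteq$ on $R/\alpha$ and elements $a\approx b$ with $a/\alpha\sqsubset b/\alpha$. Write $b=a+c$ and $a=b+d$. Then $a+ic+id=a$ for all $i\ge1$. By finiteness, $a+ic=a+(i+m)c$ for some $i,m\ge1$. Adding $id$ gives $a=a+mc$. The polynomial $x\mapsto x+c$ is monotone on $R/\alpha$. Modulo $\alpha$ we thus have
\[
a\sqsubset a+c\sqsubseteq a+2c\sqsubseteq\dots\sqsubseteq a+mc=a,
\]
which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-semiring}]
Given a circuit over $R$, replace every addition gate $X=Y+Z$ by the copy gate $X=Y$. Evaluate the resulting circuit with the oracle for $\CEP(\mR)$. Since $y\preceq y+z$, the images of these values in $Q$ form a subsolution of the original circuit, read over $Q$. If $+$ has a neutral element, then its class is the least element of $Q$. The constant map with this value is a subsolution, and no oracle is needed.

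By Lemma~\ref{lem-quotient} and Proposition~\ref{prop-raise}, we obtain the values of all gates over $Q$ in $\AC^0(\NL)$. If $+$ is idempotent, then $Q=R$ and we are done.

In general, take a maximal chain of congruences from equality to $\approx$. No step has type 3 or 4, by Lemma~\ref{lem-lift}, and no step has type 5, by Lemma~\ref{lem-kernel}. The length of the chain depends only on $R$. Applying Proposition~\ref{prop-linear} to each step yields the values over $R$, and the oracles $\NL$ and $\CEP(\Z_p)$ used for this are in $\DET$.
\end{proof}

\subsection{Power algebras}

\begin{lemma}\label{lem-singletons}
For every algebra $A$, a subsolution of a given circuit over $\Pow(A)$, ordered by inclusion, can be computed in $\AC^0(\NL,\CEP(A))$.
\end{lemma}

\begin{proof}
Replace every input set by one of its elements and every union gate by a copy of its first input. Evaluate this circuit over $A$, and assign to each gate the singleton of its value.
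\end{proof}

\begin{lemma}\label{lem-solvable}
If $A$ is solvable, then $\Pow(A)$ has no increasing meet pair.
\end{lemma}

\begin{proof}
Suppose that $(S,T)$ is a meet pair with $S\subsetneq T$. Take a congruence $\alpha$ that is maximal such that $S$ and $T$ have different images in $A/\alpha$. These images form an increasing meet pair of $\Pow(A/\alpha)$, so we may replace $A$ by $A/\alpha$. Then $|A|\ge2$. Let $\beta$ be a minimal congruence. It has type 1 or 2, and by the choice of $\alpha$, every element of $T$ is $\beta$-related to an element of $S$.

Let $N$ be as in Lemma~\ref{lem-additive}, and let $n$ be the largest order of the groups $N^{\Phi_B}$, where $B$ ranges over the $\beta$-classes. By composing the polynomial of the meet pair with itself, we obtain a term $P(x_1,\dots,x_n)$ over $\Pow(A)$ that acts as conjunction on $\{S,T\}$.

Fix $t\in T\setminus S$, with $\beta$-class $B$. Since $t\in P(T,\dots,T)$, we can select one side of every union and one element of every constant in $P$ so that
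\[
t=m(t_1,\dots,t_k)\qquad\text{with } t_1,\dots,t_k\in T .
\]
Here $m$ is the resulting polynomial of $A$, with a separate argument for each remaining occurrence of a variable. For this $m$, choose the $t_j$ so that $J=\{j\mid t_j\notin S\}$ is as small as possible. If $|J|<n$, then some variable $x_i$ has no occurrence in $J$. This would give $t\in P(T,\dots,T,S,T,\dots,T)=S$. So $|J|\ge n$.

For $j\in J$ choose $s_j\in S$ in the $\beta$-class of $t_j$, and define
\[
\delta_j=\bigl(\varphi(m(t_1,\dots,t_{j-1},s_j,t_{j+1},\dots,t_k))-\varphi(t)\bigr)_{\varphi\in\Phi_B}\ \in N^{\Phi_B}.
\]
Two of the $|J|+1$ partial sums of the sequence $(\delta_j)_{j\in J}$ coincide. Hence $\sum_{j\in I}\delta_j=0$ for some non-empty $I\subseteq J$. Replace $t_j$ by $s_j$ for all $j\in I$. The value of $m$ stays in $B$, and by Lemma~\ref{lem-additive} no test on $B$ changes its value. So the value of $m$ is still $t$. This contradicts the minimality of $J$.
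\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-power}]
Suppose that $A$ is not solvable. Then some quotient $A'$ has a minimal congruence of type 3, 4 or 5, with $N=\{0,1\}$. By Lemmas~\ref{lem-lift} and~\ref{lem-hard}, it suffices to find a lattice pair in $\Pow(A')$. In types 3 and 4 we can take $(\{0\},\{1\})$.

In type 5, use the order $\sqsubseteq$ of Lemma~\ref{lem-order}. For $i\in\{0,1\}$, let $C_i$ be the family of subsets of $A'$ that have $i$ as their greatest element. Since $0\sqsubset1$, union maps $C_i\times C_j$ into $C_{\max(i,j)}$. If sets $S_1,\dots,S_k$ have greatest elements $s_1,\dots,s_k$, and $f$ is an operation of $A'$, then $f(S_1,\dots,S_k)$ has the greatest element $f(s_1,\dots,s_k)$. So a term for the conjunction on $N$, with its constants read as singletons, maps $C_i\times C_j$ into $C_{\min(i,j)}$. Lemma~\ref{lem-lift} gives a lattice pair.

Now let $A$ be solvable. Applying Proposition~\ref{prop-linear} along a maximal chain of congruences shows that $\CEP(A)$ lies in
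\[
\AC^0(\NL,\CEP(\Z_{p_1}),\dots,\CEP(\Z_{p_k}))\subseteq\DET .
\]
By Lemmas~\ref{lem-singletons} and~\ref{lem-solvable} and Proposition~\ref{prop-raise}, so does $\CEP(\Pow(A))$.

It remains to reduce each of these oracles to $\CEP(\Pow(A))$ when $|A|\ge2$. For reachability it suffices to consider acyclic graphs of out-degree at most two whose target is a sink. Fix $a\ne b$ in $A$. Label the target by $\{b\}$, the other sinks by $\{a\}$, and all remaining vertices by union. A vertex reaches the target if and only if its value contains $b$. For $p\in\Pi(A)$, some quotient of $A$ has a subset on which a polynomial acts as the addition of $\Z_p$. Substituting a fixed term for each gate therefore reduces $\CEP(\Z_p)$ to $\CEP(A)$, and hence to $\CEP(\Pow(A))$.
\end{proof}

\section{An application to formal language theory}\label{sec-trees}

Ganardi et al.\ \cite{GHKL16} study whether a productive context-free grammar generates a word of a fixed regular language. We consider the corresponding problem for trees. Fix a regular language $L$ of trees over a ranked alphabet. A \emph{regular tree grammar} has productions $X\to t$, where nonterminals may occur at leaves of the tree $t$. The problem $\PIP(L)$ is the following.

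\smallskip\noindent
\textbf{Input:} A regular tree grammar, and one selected production for each nonterminal such that the selected productions are acyclic.\\
\textbf{Question:} Does the grammar generate a tree in $L$?
\smallskip

The selected productions certify that every nonterminal generates some tree. Let $A$ be the syntactic algebra of $L$, that is, its minimal deterministic bottom-up automaton, and let $F\subseteq A$ be the set of accepting elements. Every element of $A$ is the value of a tree. A \emph{context}, a tree with one hole, acts as a map $A\to A$. For any two distinct elements, some context sends exactly one of them into $F$.

For $S,T\in\Pow(A)$, write $S\sim T$ if every context $c$ satisfies
\[
c(S)\cap F\ne\emptyset\iff c(T)\cap F\ne\emptyset .
\]
This relation is compatible with union. It is compatible with the other operations because, with all but one argument fixed, each of them is a union of actions of contexts. So $R_L=\Pow(A)/{\sim}$ is a generalized semiring with idempotent addition, and in particular an ordered algebra.

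The next theorem says that searching through all trees of a grammar is either $\Ptime$-complete or, up to reachability queries, as easy as evaluating a single dag-compressed tree.

\begin{theorem}
If $R_L$ has an increasing meet pair, then $\PIP(L)$ is $\Ptime$-complete. Otherwise $\AC^0(\NL,\PIP(L))=\AC^0(\NL,\CEP(A))$. If $A$ is one of the algebras in Corollary~\ref{cor-main}, then $\PIP(L)$ is $\Ptime$-complete or in $\DET$.
\end{theorem}

\begin{proof}
We translate between grammars and circuits as in \cite{GHKL16}. Consider a grammar with $n$ nonterminals. For each nonterminal $X$, start with the singleton containing the value of the tree given by the selected productions. In each step, enlarge the set of $X$ by the values over $\Pow(A)$ of all its right-hand sides, computed from the previous sets. After $n|A|$ steps the sets are stable, and the set of $X$ consists of the values of all trees generated by $X$. A circuit over $\Pow(A)$ for this iteration can be constructed in logspace. In particular, $\PIP(L)\in\Ptime$.

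Conversely, a circuit over $\Pow(A)$ becomes an acyclic grammar once we fix a tree for each element of $A$. A union gate gets two productions, and an input gate gets one for each of its elements. Any choice of one production per nonterminal is acyclic.

Suppose that the classes of $S$ and $T$ form an increasing meet pair. Since addition is idempotent, they form a lattice pair. As $S\cup T\sim T$ and $S\not\sim T$, there is a context $c$ such that $c(T)$ meets $F$ and $c(S)$ does not. Translate a monotone Boolean circuit into a circuit over $\Pow(A)$ whose output is equivalent to $T$ for true and to $S$ for false, and apply $c$ to the output. This shows $\Ptime$-hardness.

Suppose that there is no increasing meet pair. Lemma~\ref{lem-singletons} gives a subsolution for the circuit of the grammar, and its image in $R_L$ is again a subsolution. By Proposition~\ref{prop-raise} we obtain the $\sim$-class of the output, which determines whether the output meets $F$. Conversely, the value of a circuit over $A$ is determined by applying a fixed finite set of separating contexts and testing membership in $L$. Each test is an instance of $\PIP(L)$.

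For the last statement, it remains to consider an algebra $A$ with a lattice pair. Applying a context that separates its two elements turns the reduction of Lemma~\ref{lem-hard} into a reduction to $\PIP(L)$.
\end{proof}

\section{Conclusion and outlook}

With choice gates, circuit evaluation satisfies a dichotomy over every finite algebra, and solvability is the dividing line. Without choice gates, a dichotomy holds for the classes in Corollary~\ref{cor-main}. In all these cases the criterion can be checked in polynomial time from the operation tables.

The proof of Theorem~\ref{thm-plain} also restricts the algebras that lie beyond our results. Suppose that $A$ has no lattice pair and $\CEP(A)\notin\DET$, while evaluation is in $\DET$ for all its proper quotients and proper subalgebras. Then every minimal congruence of $A$ has type 5, and $A$ is generated by the maximal elements of the corresponding order. For such an algebra, evaluation is equivalent under $\AC^0(\NL)$-reductions to finding a subsolution for the reversed order. Any classification of all finite algebras has to deal with this search problem.

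\begin{thebibliography}{10}

\bibitem{BMPT97}
M.~Beaudry, P.~McKenzie, P.~P\'eladeau, and D.~Th\'erien.
Finite monoids: From word to circuit evaluation.
\emph{SIAM Journal on Computing}, 26(1):138--152, 1997.

\bibitem{EKL10}
J.~Esparza, S.~Kiefer, and M.~Luttenberger.
Newtonian program analysis.
\emph{Journal of the ACM}, 57(6), Article 33, 2010.

\bibitem{GHKL16}
M.~Ganardi, D.~Hucke, D.~K\"onig, and M.~Lohrey.
Circuit evaluation for finite semirings.
arXiv:1602.04560, 2016.

\bibitem{Gol77}
L.~M. Goldschlager.
The monotone and planar circuit value problems are log space complete for P.
\emph{SIGACT News}, 9(2):25--29, 1977.

\bibitem{HM88}
D.~Hobby and R.~McKenzie.
\emph{The Structure of Finite Algebras}.
Contemporary Mathematics 76, American Mathematical Society, 1988.

\bibitem{IK18}
P.~M. Idziak and J.~Krzaczkowski.
Satisfiability in multi-valued circuits.
In \emph{Proceedings of LICS 2018}. arXiv:1710.08163.

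\bibitem{KK26}
P.~Kawa{\l}ek and J.~Krzaczkowski.
Complexity classes arising from circuits over finite algebraic structures.
In \emph{Proceedings of LICS 2026}. arXiv:2604.21831.

\bibitem{Lad75}
R.~E. Ladner.
The circuit value problem is log space complete for P.
\emph{SIGACT News}, 7(1):18--20, 1975.

\bibitem{MR65}
W.~D. Maurer and J.~L. Rhodes.
A property of finite simple non-abelian groups.
\emph{Proceedings of the American Mathematical Society}, 16:552--554, 1965.

\bibitem{MTLBD00}
C.~Moore, D.~Th\'erien, F.~Lemieux, J.~Berman, and A.~Drisko.
Circuits and expressions with nonassociative gates.
\emph{Journal of Computer and System Sciences}, 60(2):368--394, 2000.

\end{thebibliography}

\end{document}
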